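\documentclass{amsart}
\makeatletter
\def\l@subsection{\@tocline{2}{0pt}{2pc}{5pc}{}}
\makeatother

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=black,citecolor=blue,urlcolor=blue}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\newcommand{\Aut}{\operatorname{Aut}}
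\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\deq}{\coloneqq}

\newcommand{\STP}{\mathrm{STP}}
\newcommand{\cSTP}{\mathcal{STP}}
\newcommand{\kp}{\kappa}
\newcommand{\bkp}{\bar{\kappa}}

\title[Kappa Classes of Stable Toric Pairs by Counting Preimages]{Kappa Classes of Stable Toric Pairs \\ by Counting Preimages}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Han's formula for the degrees of the kappa classes on the torus-invariant cycles of the moduli space of stable toric pairs. The proof uses no toric model of the universal family and no finite base change. Over an orbit closure, the universal family sweeps out a union of coordinate subspaces of a projective space, and the formula follows by counting the preimages of a general point of each subspace. The same count gives the formula on the moduli stack and on its coarse space.
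\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Kappa classes first appeared on the moduli spaces of curves, in the work of Mumford \cite{Mum}, Morita \cite{Mor} and Miller \cite{Mil}. After Donaldson \cite{Don} asked for a similar enumerative theory in higher dimension, Alexeev \cite{Ale25,Ale26} defined them on Koll\'ar--Shepherd-Barron--Alexeev (KSBA) moduli spaces. A family $f:(\cX,\cD)\to\cM$ of $d$-dimensional stable pairs has the kappa classes
$$
f_*\bigl((K_{\cX/\cM}+\cD)^{d+r}\bigr)\in A^r(\cM)_\QQ,\qquad r\geq0,
$$
in operational Chow cohomology.

Han \cite{Han} recently determined these classes for stable toric pairs. Fix a finite full-dimensional subset $A$ of a lattice $M\cong\ZZ^d$. The normalized main component $\cSTP$ of the stack of stable toric pairs associated to $A$ has as its coarse space the toric variety $\STP$ of the secondary fan of $A$ \cite{Ale02}. Thus the orbit closures $V_\cS\subset\STP$ are indexed by the regular subdivisions $\cS$ of $A$. Let $\kp_r(\varepsilon)$ be the kappa classes of the pairs $(X,\Delta+\varepsilon B)$, with $\Delta$ the toric boundary and $0<\varepsilon\ll1$. Put $\kp_r=\varepsilon^{-(d+r)}\kp_r(\varepsilon)$, and let $\bkp_r$ be the corresponding class on $\STP$. By \cite{FS}, the class $\bkp_r$ is known once its degrees on the $V_\cS$ are known.

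\begin{theorem}[{\cite[Theorem~1.1 and Corollary~1.2]{Han}}]\label{thm:main}
Let $r\geq0$, and let $\cS$ be a regular subdivision of $A$ with $\dim V_\cS=r$. For a maximal cell $C$ of $\cS$, put $g_C=[M:\ZZ(C-C)]$. Then
$$
\deg\bigl(\bkp_r\cap[V_\cS]\bigr)
=
\sum_{\substack{C\in\cS^{\max}\\|C|=d+r+1}}g_C.
$$
If $\cV_\cS\subset\cSTP$ is the integral substack over $V_\cS$, and its generic stabilizer has order $e_\cS$, then $\deg(\kp_r\cap[\cV_\cS])$ is the same sum divided by $e_\cS$.
\end{theorem}

The only earlier proof known to us is the one in \cite[Sections~3 and~4]{Han}. It builds a toric family over $\STP$ from a fiber polytope, and then changes the lattices of both the base and the total space. The new family is shown to be flat with reduced fibers by a weak semistability criterion, and is identified with a pullback of the universal family. The degrees are found on this cover by two lattice-index computations, and the degree of the cover is divided out at the end.

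We prove Theorem~\ref{thm:main}, for all $A$ and $r$, without any of these steps. The universal family has a natural morphism $p$ to the projective space $\PP^A$, and the number we want is the degree of the cycle swept out by the fibers over $V_\cS$. This cycle lies in the union of the coordinate subspaces $\PP^C$ for $C\in\cS^{\max}$. When $\dim\PP^C=d+r$, the affine relations among the points of $C$ are exactly the characters of the open orbit of $V_\cS$. As a result, \emph{exactly one} fiber passes through a general point of $\PP^C$. It does so $g_C$ times, because the subgroup of the torus acting trivially on $\PP^C$ has order $g_C$.

Apart from standard toric geometry and intersection theory, the only input is Alexeev's description of $\STP$, which is already needed to state the theorem. We use its explicit form only on the dense torus, and we prove what we need about the fibers over the boundary.

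Several ingredients come from earlier work. The use of $p$, the bound $|C|\leq d+r+1$, and the observation that smaller cells contribute nothing are taken from \cite[Section~4]{Han}. Lattice indices occur as multiplicities of limits of torus orbits in the work of Kapranov, Sturmfels and Zelevinsky \cite{KSZ91,KSZ92}. For $r=0$, the cycle in Proposition~\ref{prop:cycle} is, up to the factor $1/e_\cS$, their cycle attached to a triangulation; see \cite[(0.2.10)]{Kap}. Reading a height function from the orders of vanishing along a curve, as we do in Lemma~\ref{lem:fiber}, is the usual way to study toric degenerations; see \cite[Section~2.8]{Ale02}. A description of the universal family by toric stacks, which we do not use, was given by Ascher and Molcho \cite{AM}. Our contribution is the direct count on the universal family.

In Section~\ref{sec:setup}, we fix notation and express $\kp_r$ in terms of $p$. Section~\ref{sec:formula} contains the proof of Theorem~\ref{thm:main} and an example. The ground field is $\CC$, and all Chow groups have rational coefficients.

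\section{Stable Toric Pairs and Their Kappa Classes}\label{sec:setup}

We keep the conventions of \cite{Han}. In particular, the torus $T=\Hom(M,\CC^*)$ is fixed and all isomorphisms of pairs are $T$-equivariant. For background, see \cite{Ale02} and \cite[Chapter~7]{GKZ}.

\subsection{Stable Toric Pairs}

Let $T$ act on $\PP^A$ by $t\cdot[z_a]=[t^az_a]$. For a full-dimensional subset $C\subset A$, let $\PP^C\subset\PP^A$ be the corresponding coordinate subspace. Its dense torus $T_C$ consists of the points $z$ with $\{a:z_a\neq0\}=C$. Set $\Lambda_C\deq\ZZ(C-C)$, so that $g_C=[M:\Lambda_C]$. The lattice $L_C$ of affine relations on $C$ is defined by the exact sequence
$$
0\longrightarrow L_C\longrightarrow
\Bigl\{u\in\ZZ^C:\sum u_a=0\Bigr\}
\xrightarrow{\;u\mapsto\sum u_aa\;}M
\longrightarrow M/\Lambda_C\longrightarrow0.
$$
It is a saturated sublattice of $\ZZ^C\subset\ZZ^A$ of rank $|C|-d-1$, and it is contained in $L_A$. Applying $\Hom(-,\CC^*)$ gives an exact sequence
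\begin{equation}\label{eq:tori}
1\longrightarrow\Hom(M/\Lambda_C,\CC^*)\longrightarrow T\longrightarrow T_C
\xrightarrow{\;q_C\;}\Hom(L_C,\CC^*)\longrightarrow1,
\end{equation}
where $q_C(z)(u)=\prod_{a\in C}z_a^{u_a}$. In other words, the fibers of $q_C$ are the $T$-orbits in $T_C$, and each point of $T_C$ has a stabilizer of order $g_C$.

Let $Q=\Conv(A)$. A \emph{subdivision} $\cS$ of $A$ is given by a collection $\cS^{\max}$ of full-dimensional subsets $C\subset A$, its \emph{maximal cells}. Their convex hulls must tile $Q$ face to face, and two cells must have the same points on a common face.

\begin{definition}
A \emph{stable toric pair} $(X,B)$ consists of a seminormal projective $T$-variety $X$ whose components are toric varieties for $T$, and an ample effective Cartier divisor $B$ containing no $T$-orbit, with $\mathcal O(B)$ linearized. Write the equation of $B$ as a sum $\sum s_a$ of eigensections. The pair is \emph{associated to $A$, of type $\cS$}, if $X$ is glued according to the subdivision $\cS$ from components $X_C$, $C\in\cS^{\max}$, where $X_C$ is the polarized toric variety of $\Conv(C)$ with respect to $M$ and $C=\{a:s_a|_{X_C}\neq0\}$.
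\end{definition}

The $s_a$ have no common zero, since the orbit of such a point would lie in $B$. They therefore define a $T$-equivariant morphism $p:X\to\PP^A$. The $d$-dimensional orbits of $X$ are the open orbits $X_C^\circ\subset X_C$. By definition,
\begin{equation}\label{eq:open-orbit}
T\text{ acts freely on }X_C^\circ,\qquad\text{and}\qquad p(X_C^\circ)\subset T_C.
\end{equation}

\subsection{The Secondary Fan and the Moduli Space}

A height function $\omega:A\to\RR$ \emph{induces} the subdivision whose maximal cells are the full-dimensional sets of the form $\{a:\omega(a)=\ell(a)\}$, where $\ell$ is affine and $\ell\leq\omega$ on $A$. Such subdivisions are called \emph{regular}. The pairing $\langle\omega,u\rangle=\sum\omega(a)u_a$ identifies $\Hom(L_A,\RR)$ with height functions modulo affine ones. The height functions inducing $\cS$ form the relative interior of a cone $\tau_\cS$, and these cones make up the \emph{secondary fan}.

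The toric variety of this fan has characters $\chi^u$, $u\in L_A$, and orbits
$$
O_\cS=\Hom(L_\cS,\CC^*),\qquad L_\cS\deq L_A\cap\tau_\cS^\perp,
$$
with closures $V_\cS$. If $y\in O_\cS$ and $u\in L_A\cap\tau_\cS^\vee$, then $\chi^u$ is regular at $y$, and by \cite[Section~3.2]{CLS} its value there is
\begin{equation}\label{eq:characters}
\chi^u(y)=
\begin{cases}
y(u)\neq0,&u\in L_\cS,\\
0,&u\notin L_\cS.
\end{cases}
\end{equation}

A pair of the \emph{trivial type} $\{A\}$ is the toric variety of $Q$ with a divisor $\sum z_at^a=0$, where $z\in T_A$ is determined up to the action of $T$. By \eqref{eq:tori}, these pairs are classified by the torus $\Hom(L_A,\CC^*)$. The following theorem describes the compactification of this torus by stable toric pairs.

\begin{theorem}[\cite{Ale02,AB}]\label{thm:moduli}
Stable toric pairs associated to $A$ form a proper Deligne--Mumford stack. Let $\cSTP$ be the normalization of its main component, the closure of the locus of pairs of trivial type, and let $\rho:\cSTP\to\STP$ be the coarse moduli space. Then $\STP$ is the toric variety of the secondary fan. Under this identification, a pair of trivial type corresponds to the point $q_A(p(x))$ of the dense torus, where $x$ is any point of its open orbit.
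\end{theorem}

The universal family $f:(\cX,\cB)\to\cSTP$ is flat and proper, and its fibers are reduced of pure dimension $d$. The eigensections of the equation of $\cB$ define
$$
p:\cX\longrightarrow\PP^A,\qquad p^*\mathcal O_{\PP^A}(1)=\mathcal O_\cX(\cB).
$$
Over a closed point $y\in\STP$ there is a single point of $\cSTP$. We write $G_y$ for its stabilizer and $X_y$ for the fiber of $f$ over it.

\subsection{Kappa Classes and Degrees on Stacks}

Let $\Delta\subset\cX$ be the relative toric boundary. For $0<\varepsilon\ll1$, the fibers of $(\cX,\Delta+\varepsilon\cB)$ are KSBA stable \cite[Lemma~4.4]{Ale06}. The next fact serves only to rewrite the definition of $\kp_r$. It is noted in \cite[Section~2]{Ale25}. The proof in \cite[Proposition~2.12]{Han} relies on the toric model, so we give a direct one.

\begin{proposition}\label{prop:log-canonical}
We have $K_{\cX/\cSTP}+\Delta\sim0$.
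\end{proposition}

\begin{proof}
The stack $\cX$ is normal by Serre's criterion, since it is flat over a normal base with reduced fibers and normal generic fiber. Let $\cX^\circ\subset\cX$ be the open substack formed by the $d$-dimensional orbits of the fibers. There $f$ is smooth and, by \eqref{eq:open-orbit}, a basis of the Lie algebra of $T$ trivializes the relative tangent bundle. Let $\eta$ be the dual relative $d$-form. The divisor $\operatorname{div}(\eta)+\Delta$ is supported on $\cX\setminus\cX^\circ$, which meets every fiber in dimension less than $d$. Hence each of its components dominates $\cSTP$, and it can be computed on a general fiber. There it is zero, because the invariant volume form of a toric variety has a simple pole along each boundary divisor.
\end{proof}

Let $h$ be the hyperplane class of $\PP^A$. Proposition~\ref{prop:log-canonical} gives $\kp_r=f_*(p^*h^{d+r})$. The Gysin pushforward is defined by $f_*(c)\cap\alpha=f_*(c\cap f^*\alpha)$; see \cite[Chapter~17]{Ful}. So for an integral closed substack $\cV\subset\cSTP$ of dimension $r$, the projection formula gives
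\begin{equation}\label{eq:kappa}
\deg\bigl(\kp_r\cap[\cV]\bigr)=\deg\bigl(h^{d+r}\cap p_*[f^{-1}(\cV)]\bigr).
\end{equation}
The map $\rho^*:A^*(\STP)_\QQ\to A^*(\cSTP)_\QQ$ is an isomorphism \cite[Proposition~6.1]{Vis}, and $\bkp_r$ is defined by $\rho^*\bkp_r=\kp_r$.

Finally, we recall how cycles are pushed forward from a Deligne--Mumford stack $\cY$ along a proper morphism $\phi$ to a variety \cite[Sections~1--3]{Vis}. Suppose that $\cY$ is integral, with coarse space $Y$ and generic stabilizer of order $e$, and that $W=\phi(\cY)$ has the same dimension as $\cY$. Then $\phi_*[\cY]=\frac1e[\CC(Y):\CC(W)]\,[W]$. In characteristic zero, the field degree counts the points of a general fiber. Hence, for any reduced $\cY$ of pure dimension $n$ and any $n$-dimensional subvariety $W$ of the target, the coefficient of $[W]$ in $\phi_*[\cY]$ is
\begin{equation}\label{eq:weighted}
\sum_{x\in\phi^{-1}(w)}\frac1{|\Aut(x)|},\qquad w\in W\text{ general}.
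\end{equation}

\section{The Main Intersection Formula}\label{sec:formula}

Throughout this section, $\cS$ is a regular subdivision of $A$ and $r=\dim V_\cS$. Thus $L_\cS$ has rank $r$.

\subsection{The Fibers over a Torus Orbit}

We begin by comparing the relations on a cell with the characters of $O_\cS$.

\begin{lemma}\label{lem:rank}
Let $C\in\cS^{\max}$. Then $L_C\subset L_\cS$ and $|C|\leq d+r+1$. If $|C|=d+r+1$, then $L_C=L_\cS$.
\end{lemma}

\begin{proof}
A height function inducing $\cS$ is affine on $C$, so it pairs to zero with $L_C$. This gives $L_C\subset L_\cS$, and comparing ranks gives $|C|-d-1\leq r$. If the ranks agree, then so do the lattices, because $L_C$ is saturated in $\ZZ^A$.
\end{proof}

In particular, a point $y\in O_\cS=\Hom(L_\cS,\CC^*)$ can be restricted to each $L_C$. These restrictions determine the image of $X_y$ in $\PP^A$.

\begin{lemma}\label{lem:fiber}
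Let $y\in O_\cS$. Then $X_y$ has type $\cS$. For $C\in\cS^{\max}$, a point $z\in T_C$ has exactly $g_C$ preimages in $X_y$ if $q_C(z)=y|_{L_C}$, and none otherwise.
\end{lemma}

\begin{proof}
Let $C$ be a maximal cell of the type of $X_y$, and choose $x\in X_C^\circ$. The open substack $p^{-1}(T_A)\subset\cX$ is the union of the open orbits of the fibers of trivial type. It is dense, because such pairs are dense in $\cSTP$ and the flat morphism $f$ is open. So there is a morphism $s\mapsto x(s)$ from a smooth pointed curve to $\cX$ with $x(0)=x$ and $p(x(s))\in T_A$ for $s\neq0$. Near $0$, write $p(x(s))=[z_a(s)]$ with regular functions $z_a$ that do not all vanish at $0$, and set $\omega(a)\deq\ord_0z_a$. Since $p(x)\in T_C$, we have
\begin{equation}\label{eq:height}
\omega\geq0,\qquad C=\{a:\omega(a)=0\}.
\end{equation}

Let $y(s)$ be the image of $x(s)$ in $\STP$, so that $y(0)=y$. By Theorem~\ref{thm:moduli},
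\begin{equation}\label{eq:curve}
\chi^u(y(s))=\prod_{a\in A}z_a(s)^{u_a}\qquad\text{for }u\in L_A\text{ and }s\neq0.
\end{equation}
The right side has order $\langle\omega,u\rangle$ at $0$. By \eqref{eq:characters}, $\omega$ is therefore nonnegative on $\tau_\cS^\vee$ and vanishes there only on $\tau_\cS^\perp$. This says that $\omega$ lies in the relative interior of $\tau_\cS$, that is, $\omega$ induces $\cS$. Now \eqref{eq:height} shows that $C\in\cS^{\max}$. The maximal cells of the type of $X_y$ already tile $Q$, so they exhaust $\cS^{\max}$, and $X_y$ has type $\cS$.

For $u\in L_C$, both sides of \eqref{eq:curve} can be evaluated at $s=0$, and we get $q_C(p(x))=y|_{L_C}$. By \eqref{eq:tori}, the free orbit $X_C^\circ=T\cdot x$ then maps $g_C$-to-one onto $q_C^{-1}(y|_{L_C})$. No other point of $X_y$ maps to $T_C$. Indeed, the other open orbits map to the tori $T_{C'}$ with $C'\neq C$, and an orbit of dimension less than $d$ cannot map onto one of dimension $d$.
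\end{proof}

\subsection{Counting Preimages}

We can now compute the cycle swept out by the family $\cX_\cS\deq f^{-1}(\cV_\cS)$.

\begin{proposition}\label{prop:cycle}
As cycles on $\PP^A$,
$$
p_*[\cX_\cS]=\frac1{e_\cS}\sum_{\substack{C\in\cS^{\max}\\|C|=d+r+1}}g_C\,[\PP^C].
$$
\end{proposition}

\begin{proof}
The stack $\cX_\cS$ is flat with reduced fibers over the integral stack $\cV_\cS$, so it is reduced of pure dimension $d+r$. The part $\cZ\subset\cX_\cS$ lying over $V_\cS\setminus O_\cS$ has smaller dimension. By Lemma~\ref{lem:fiber}, the rest of $\cX_\cS$ maps into the union of the $\PP^C$ for $C\in\cS^{\max}$, and by Lemma~\ref{lem:rank} these have dimension at most $d+r$. Hence $p_*[\cX_\cS]$ is a linear combination of the $[\PP^C]$ with $|C|=d+r+1$.

Fix such a cell $C$. Then $L_C=L_\cS$, so $q_C$ is a surjection $T_C\to O_\cS$. Let $z\in T_C$ be general. Then $z\notin p(\cZ)$, and $y\deq q_C(z)$ is a general point of $O_\cS$, so that $|G_y|=e_\cS$. By Lemma~\ref{lem:fiber}, $X_y$ is the only fiber over $O_\cS$ whose image contains $z$, and the set $F\subset X_y$ of preimages of $z$ has $g_C$ elements.

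The points of the stack $\cX_\cS$ over $z$ are thus the $G_y$-orbits on $F$, and their automorphism groups are the stabilizers. By the orbit-stabilizer formula, the sum \eqref{eq:weighted} equals $|F|/|G_y|=g_C/e_\cS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A linear subspace has degree one, so \eqref{eq:kappa} and Proposition~\ref{prop:cycle} give
$$
\deg\bigl(\kp_r\cap[\cV_\cS]\bigr)=\frac1{e_\cS}\sum_{\substack{C\in\cS^{\max}\\|C|=d+r+1}}g_C.
$$
Applying \eqref{eq:weighted} to $\rho$ gives $\rho_*[\cV_\cS]=\frac1{e_\cS}[V_\cS]$. Since $\kp_r=\rho^*\bkp_r$, the projection formula shows that the left side is also $\frac1{e_\cS}\deg(\bkp_r\cap[V_\cS])$.
\end{proof}

We end by carrying out the count for the subdivision of \cite[Example~6.5]{Han}.

\begin{example}
Let $A\subset\ZZ^2$ consist of the vertices $a_0=(0,0)$, $a_1=(2,0)$, $a_2=(2,2)$, $a_3=(0,2)$ of a square and its center $a_4=(1,1)$. Let $\cS$ have the maximal cells $C_1=\{a_0,a_1,a_2,a_4\}$ and $C_2=\{a_0,a_2,a_3,a_4\}$. Here $r=1$, and $L_{C_1}=L_{C_2}=L_\cS$ is generated by the relation $2a_4=a_0+a_2$, which identifies $O_\cS$ with $\CC^*$.

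For $y\in\CC^*$, the fiber $X_y$ is a union of two projective planes. The $i$-th plane is a double cover of the quadric cone $z_4^2=y\,z_0z_2$ in $\PP^{C_i}\cong\PP^3$. As $y$ varies, these cones move in a pencil, and exactly one of them passes through a general point. So each of the two spaces $\PP^{C_i}$ is swept out twice, and $\deg(\bkp_1\cap[V_\cS])=4$.
\end{example}

\begin{thebibliography}{Mum83}

\bibitem[AB06]{AB}
Valery Alexeev and Michel Brion.
\newblock Stable spherical varieties and their moduli.
\newblock {\em Int. Math. Res. Pap.}, 2006:1--57, 2006.

\bibitem[Ale02]{Ale02}
Valery Alexeev.
\newblock Complete moduli in the presence of semiabelian group action.
\newblock {\em Ann. of Math. (2)}, 155(3):611--708, 2002.

\bibitem[Ale06]{Ale06}
Valery Alexeev.
\newblock Higher-dimensional analogues of stable curves.
\newblock In {\em Proceedings of the International Congress of Mathematicians, Madrid 2006, Vol.~II}, pages 515--536. Eur. Math. Soc., Z\"urich, 2006.

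\bibitem[Ale25]{Ale25}
Valery Alexeev.
\newblock Kappa classes on {KSBA} spaces.
\newblock {\em Moduli}, 2:Paper No. e4, 2025. arXiv:2309.14842.

\bibitem[Ale26]{Ale26}
Valery Alexeev.
\newblock Tautological classes on {KSBA} spaces, 2026.
\newblock arXiv:2607.19251.

\bibitem[AM16]{AM}
Kenneth Ascher and Samouil Molcho.
\newblock Logarithmic stable toric varieties and their moduli.
\newblock {\em Algebr. Geom.}, 3(3):296--319, 2016.

\bibitem[CLS11]{CLS}
David~A. Cox, John~B. Little, and Henry~K. Schenck.
\newblock {\em Toric Varieties}, volume 124 of {\em Graduate Studies in Mathematics}.
\newblock Amer. Math. Soc., Providence, RI, 2011.

\bibitem[Don20]{Don}
Simon Donaldson.
\newblock Fredholm topology and enumerative geometry: reflections on some words of {M}ichael {A}tiyah.
\newblock In {\em Proceedings of the G\"okova Geometry-Topology Conferences 2018/2019}, pages 1--31. Int. Press, Somerville, MA, 2020.

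\bibitem[FS97]{FS}
William Fulton and Bernd Sturmfels.
\newblock Intersection theory on toric varieties.
\newblock {\em Topology}, 36(2):335--353, 1997.

\bibitem[Ful98]{Ful}
William Fulton.
\newblock {\em Intersection Theory}.
\newblock Springer-Verlag, Berlin, second edition, 1998.

\bibitem[GKZ94]{GKZ}
I.~M. Gel'fand, M.~M. Kapranov, and A.~V. Zelevinsky.
\newblock {\em Discriminants, Resultants, and Multidimensional Determinants}.
\newblock Birkh\"auser, Boston, MA, 1994.

\bibitem[Han26]{Han}
Byeol Han.
\newblock Kappa classes on the {KSBA} space of stable toric pairs, 2026.
\newblock arXiv:2611.08337.

\bibitem[Kap93]{Kap}
M.~M. Kapranov.
\newblock Chow quotients of {G}rassmannians.~{I}.
\newblock In {\em I.~M. Gel'fand Seminar}, volume~16, Part~2 of {\em Adv. Soviet Math.}, pages 29--110. Amer. Math. Soc., Providence, RI, 1993. arXiv:alg-geom/9210002.

\bibitem[KSZ91]{KSZ91}
M.~M. Kapranov, B.~Sturmfels, and A.~V. Zelevinsky.
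\newblock Quotients of toric varieties.
\newblock {\em Math. Ann.}, 290(4):643--655, 1991.

\bibitem[KSZ92]{KSZ92}
M.~M. Kapranov, B.~Sturmfels, and A.~V. Zelevinsky.
\newblock Chow polytopes and general resultants.
\newblock {\em Duke Math. J.}, 67(1):189--218, 1992.

\bibitem[Mil86]{Mil}
Edward~Y. Miller.
\newblock The homology of the mapping class group.
\newblock {\em J. Differential Geom.}, 24(1):1--14, 1986.

\bibitem[Mor87]{Mor}
Shigeyuki Morita.
\newblock Characteristic classes of surface bundles.
\newblock {\em Invent. Math.}, 90(3):551--577, 1987.

\bibitem[Mum83]{Mum}
David Mumford.
\newblock Towards an enumerative geometry of the moduli space of curves.
\newblock In {\em Arithmetic and Geometry, Vol.~II}, volume~36 of {\em Progr. Math.}, pages 271--328. Birkh\"auser, Boston, MA, 1983.

\bibitem[Vis89]{Vis}
Angelo Vistoli.
\newblock Intersection theory on algebraic stacks and on their moduli spaces.
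\newblock {\em Invent. Math.}, 97(3):613--670, 1989.

\end{thebibliography}

\end{document}
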